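\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\C{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fn{\mathfrak{n}}
\def\X{\mathcal{X}}
\def\cZ{\mathcal{Z}}
\def\cB{\mathcal{B}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\sD{\mathscr{D}}
\def\rH{\mathrm{H}}
\def\HP{\mathrm{HP}}
\def\Ad{\mathrm{Ad}}
\def\SSu{\mathrm{SS}}
\def\LG{\mathcal{L}_\theta G}
\def\Ui{\mathrm{U}^\imath}
\def\hU{\widehat{\mathrm{U}}^\imath}
\def\pD{{}^{\mathfrak p}\!D}
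\def\pH{{}^{\mathfrak p}\mathcal{H}}

\begin{document}

\title[Cohomology and rigidity of Poisson algebras]{Cohomology and rigidity of the Poisson algebras of quantum symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X=K^\perp\backslash G^*$ be the semi-classical limit of the $\imath$quantum group of an irreducible symmetric pair of arbitrary finite type. We show that the algebraic Poisson cohomology of $\X$ is free over the Casimir algebra, with ranks equal to the Betti numbers of an explicit smooth affine variety. In degrees below $h^\vee-1$ we determine it as a ring, in terms of the cohomology of a twisted loop group. Apart from four Lie algebras of rank at most two, we deduce a classification of the formal Poisson deformations of $\X$, and we prove that every formal quantization of $\X$ comes from the $\imath$quantum group by a Cartan twist and a central change of $q$. The results apply in particular to the Dubrovin--Ugaglia bracket on Stokes matrices and to the dual Poisson-Lie group.
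\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\theta$ be an involution of a complex semisimple Lie algebra $\g$, with fixed subalgebra $\fk$. Letzter's $\imath$quantum group $\Ui$ \cite{Let02} deforms the enveloping algebra of $\fk$. It also has a commutative limit. Extending a theorem of De Concini and Procesi \cite{DCP93}, Song \cite{So24} identified this limit with the ring of functions on a Poisson homogeneous space $\X=K^\perp\backslash G^*$. Song and Zhang \cite{SZ25} then constructed polynomial coordinates and braid group symmetries on $\X$. For the pair $(\mathfrak{sl}_n,\mathfrak{so}_n)$, the space $\X$ consists of Stokes matrices with the Dubrovin--Ugaglia bracket \cite{Du94,Uga99,Boa01}. For a pair of diagonal type it is a dual Poisson-Lie group.

Several basic questions about $\X$ remain. Does it have continuous outer symmetries, in addition to the discrete ones of \cite{SZ25}? Can its bracket be deformed? Is $\Ui$ its only quantization? All three are governed by the Poisson cohomology $\HP^*(\X)$, the cohomology of algebraic polyvector fields under the Schouten bracket with the Poisson bivector $\pi$.

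\subsection{Goal}
We study $\HP^*(\X)$ for all Satake diagrams at once, and use it to answer these questions. For the linear Poisson structure on $\fk^*$, the Poisson cohomology is the algebra of Casimirs tensored with the cohomology of the group $K$. We find that passing from $\fk^*$ to $\X$ replaces $K$ by a twisted loop group, in a range of degrees which grows with the rank.

\subsection{Poisson cohomology and twisted loop groups}
Throughout, the pair is irreducible: either $\g$ is simple, or $\g=\g_1\oplus\g_1$ with $\g_1$ simple and $\theta$ exchanging the summands (diagonal type). Let $G$ be the simply connected group of $\g$; see Remark~\ref{rmk:ad} for the adjoint group. It acts on itself by twisted conjugation $g\cdot x=gx\theta(g)^{-1}$. The invariants $\cZ=\C[G]^G$ form a polynomial ring \cite{Spr06}.

In Section~\ref{sec:Y} we attach to each $x\in G$ a smooth affine variety $Y_x$. For Stokes matrices, $Y_x$ is the variety of bases of determinant one in which the bilinear form $x$ has a unitriangular Gram matrix.

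\begin{thmintro}[Theorems~\ref{thm:free} and \ref{thm:stable}]\label{thm:1}
The algebra of Casimirs of $\X$ is $\cZ$. For every $i$, the $\cZ$-module $\HP^i(\X)$ is free of rank $\dim\rH^i(Y_x)$, where $x\in G$ is general.
\end{thmintro}

Write $h^\vee$ for the dual Coxeter number, and set
\begin{equation}\label{eq:m}
m=\begin{cases}h^\vee(\g)-1&\text{if $\g$ is simple,}\\
2h^\vee(\g_1)-2&\text{in diagonal type.}\end{cases}
\end{equation}
The twisted loop group is $\LG=\{\gamma:[0,1]\to G\mid\gamma(1)=\theta(\gamma(0))\}$. Choose free homogeneous generators of $\C[\g]^G$ which are eigenvectors of $\theta$, and let $d_1,\dots,d_\ell$ be the degrees of those fixed by $\theta$. As a variety, $\X$ is the product of an affine space and a torus with coordinates $k_1,\dots,k_r$. Put $v_j=k_j^{-1}\{k_j,\cdot\}$. In split type $r=0$.

\begin{thmintro}[Theorem~\ref{thm:stable}]\label{thm:2}
In degrees less than $m$ there is an isomorphism, compatible with products,
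\begin{align*}
\HP^*(\X)&\cong\cZ\otimes\rH^*(\X\times\LG)\\
&=\cZ\otimes\Lambda[v_1,\dots,v_r]\otimes\Lambda[\xi_1,\dots,\xi_\ell]\otimes\C[y_1,\dots,y_\ell],
\end{align*}
where $\deg v_j=1$, $\deg\xi_j=2d_j-1$ and $\deg y_j=2d_j-2$.
\end{thmintro}

The range cannot be enlarged for Stokes matrices of any even size; see Section~\ref{sec:AI}.

The proofs go as follows. The varieties $Y_x$ are the fibres of a smooth map $p:Y\to G$. By a theorem of Lu \cite{Lu08}, the Poisson complex is the invariant part of the relative de Rham complex of $p$. The map $p$ is not a fibration. We compactify it by pairs of flags, and show that its singularities at infinity lie over Springer fibres and have codimension at least $m$ in each fibre. So $p$ behaves like a fibration in degrees below $m$, and its homotopy fibre is $\X\times\LG$.

Our singular support computation follows the one for character sheaves by Mirkovi\'c--Vilonen \cite{MV88} and Ginzburg \cite{Gi89}. Bounding vanishing cycles by the dimension of their support is a classical method for Lefschetz theorems. The freeness rests on work of Wallach \cite{Wal93} and Levasseur--Stafford \cite{LS95,LS96}.

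Let us mention the closest earlier results. V.~L.~Ginzburg and Weinstein \cite{GW92} computed the smooth Poisson cohomology of the dual of a compact group by linearizing the bracket. The algebraic answer is different, as the classes $y_j$ show. Poisson cohomology of Jacobian brackets in three variables, the class containing $3\times3$ Stokes matrices, is studied in \cite{Pi06,EG10}. For Casimirs in classical types see \cite{Uga99,MR08}, and for the center of $\Ui$ see \cite{KL08}. The symplectic leaves of $\X$ were related to twisted conjugacy classes in \cite{SZ26}.

\subsection{Rigidity and uniqueness of $\imath$quantum groups}
For a tuple $f=(f_0,(f_{jk})_{j<k})$ of Casimirs, set
\begin{equation}\label{eq:pif}
\pi_f=f_0\,\pi+\sum_{j<k}f_{jk}\,v_j\wedge v_k .
\end{equation}

\begin{thmintro}[Proposition~\ref{prop:low}, Theorems~\ref{thm:def} and \ref{thm:quant}]\label{thm:3}
Suppose that $\g$ is not $\mathfrak{sl}_2$, $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, $\mathfrak{sl}_3$ or $\mathfrak{sp}_4$.
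\begin{itemize}
\item[(1)] Every Poisson vector field on $\X$ is the sum of a Hamiltonian vector field and a unique $\cZ$-linear combination of the $v_j$.
\item[(2)] Every formal Poisson deformation of $\pi$ is equivalent to $\pi_f$ for a unique tuple $f$ with entries in $\cZ[[t]]$.
\item[(3)] Every formal quantization of $\X$ is obtained from $\Ui$ by a Cartan twist and a substitution $q=\exp(\hbar f_0)$, where $f_0$ and the parameters of the twist are central.
\end{itemize}
\end{thmintro}

In (3) we assume no coproduct, coaction, grading or braid symmetry. In split type there is no twist. Thus for $n\geq4$ the Dubrovin--Ugaglia bracket can only be deformed by multiplying it by a Casimir, and $\Ui$ is its only quantization up to a central change of $q$. The classification fails for $n=3$, because of the Askey--Wilson deformation.

\subsection{Future work}
In degrees at least $m$, Theorem~\ref{thm:1} expresses the ranks as Betti numbers, for which we have no closed formula. It would be interesting to determine the representations of the relative braid group on these unstable groups. Our results on quantization are formal in $q-1$. We do not compute the Hochschild cohomology of $\Ui$ over $\C(q^{1/2})$, although we expect the same answer.

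\subsection{Organization}
Section~\ref{sec:pre} fixes notation and states the results we quote. Section~\ref{sec:GM} identifies the Poisson cohomology with the invariants in a Gauss--Manin system and proves freeness. Section~\ref{sec:stable} proves Theorem~\ref{thm:2}, and Section~\ref{sec:rigid} proves Theorem~\ref{thm:3}. Section~\ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:pre}

Cohomology of spaces has complex coefficients, and constructible sheaves are taken in the classical topology.

\subsection{The Poisson homogeneous space}\label{sec:X}
We follow \cite{So24,SZ25}, in the simply connected form of \cite[\S\S2.2--2.3]{SZ26}. Let $B^\pm=HU^\pm$ be opposite Borel subgroups of $G$. The involution $\theta$ attached to a Satake diagram $(\mathbb I_\bullet\cup\mathbb I_\circ,\tau)$ preserves $H$ and acts on roots by $-w_\bullet\tau$. Therefore
\[
B':=\theta(B^-)=\dot w_\bullet B^+\dot w_\bullet^{-1},\qquad B^+\cap B'=HN,
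\]
where $N$ is the unipotent radical of the standard parabolic subgroup $P$ of type $\mathbb I_\bullet$.

Let $\kappa$ be the Killing form. The Lie algebra $\mathfrak d$ of $D=G\times G$ carries the invariant form $\langle\,,\rangle=\kappa\oplus(-\kappa)$. The three subgroups
\[
G_\Delta=\{(g,g)\},\qquad G_\theta=\{(g,\theta(g))\},\qquad
G^*=\{(u_+h,h^{-1}u_-)\mid u_\pm\in U^\pm,\ h\in H\}
\]
have Lagrangian Lie algebras $\g_\Delta$, $\g_\theta$, $\g^*$. We identify $D/G_\Delta$ with $G$ by $(c_+,c_-)\mapsto c_+c_-^{-1}$. The induced map $G^*\to G$ is a finite covering of the open cell $B^+B^-$.

Let $A$ be the identity component of $\{h\in H\mid\theta(h)=h^{-1}\}$. The identity component of $G^*\cap G_\theta$ is
\[
K^\perp=\{(b,\theta(b))\mid b\in AN\}.
\]
The Poisson-Lie structure of $G^*$ descends to a Poisson bivector $\pi$ on $\X=K^\perp\backslash G^*$.

Choose a subtorus $H'$ with $H=A\times H'$, and let $U^+_\bullet$ be the intersection of $U^+$ with the Levi subgroup of $P$. Then
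\[
S=\{(uh,h^{-1}u_-)\mid u\in U^+_\bullet,\ h\in H',\ u_-\in U^-\}
\]
satisfies $K^\perp\times S\cong G^*$ under multiplication; cf.\ \cite[Proposition~3.2]{So24}. So $\X\cong S$ is the product of $H/A$ and an affine space. Let $\mu_1,\dots,\mu_r$ be a basis of the $\theta$-fixed weights. They define the coordinates $k_1,\dots,k_r$ on $H/A$.

\subsection{$\imath$Quantum groups}\label{sec:iqg}
We need only the following. The integral form of $\Ui$ has a PBW basis \cite{SZ25}, and at $q^{1/2}=1$ it specializes to the Poisson algebra $\C[\X]$ \cite[Theorem~1]{So24}. Put $q=e^s$ and let $\hU$ be its $s$-adic completion. It is a topologically free $\C[[s]]$-algebra with $\hU/s\hU=\C[\X]$, and $s^{-1}[\,,\,]$ reduces to $\{\,,\}$.

The $k_j$ are the reductions of commuting invertible elements $K_{\mu_j}$. Hence the $v_j=k_j^{-1}\{k_j,\cdot\}$ are commuting Poisson vector fields. They annihilate all Casimirs.

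\subsection{Poisson cohomology}
For $b\in G^*$ we have $\mathfrak d=\g^*\oplus\Ad_b\g_\Delta$. Write $y_b\in\g^*$ for the first component of $y\in\mathfrak d$. The vector fields $b\mapsto-y_b\,b$ define the dressing action of $\mathfrak d$ on $\C[G^*]$.

The Drinfeld Lagrangian subalgebra of $\X$ at the base point is $\fk\oplus\fk^\perp=\g_\theta$. Right translation and the form $\langle\,,\rangle$ identify the cotangent space of $\X$ at $K^\perp b$ with $\g_\theta/\fk^\perp$.

\begin{proposition}[{Lu, \cite[\S4.3]{Lu08}}]\label{prop:Lu}
This identification, rescaled by a nonzero constant, induces an isomorphism of differential graded algebras from $(\Gamma(\X,\Lambda^\bullet T\X),[\pi,\cdot])$ to the relative Chevalley--Eilenberg complex
\[
\big(\Lambda^\bullet(\g_\theta/\fk^\perp)^*\otimes\C[G^*]\big)^{K^\perp}.
\]
\end{proposition}

The statement in \cite{Lu08} is an isomorphism of Lie algebroids, for left cosets of real Lie groups. The same local computation applies to right cosets of complex groups, and the bundle map is algebraic.

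\subsection{$\sD$-modules and vanishing cycles}\label{sec:facts}
We write $\sD$ for differential operators, $\pD^{\geq a}$ and $\pH^a$ for the perverse $t$-structure, and $\SSu$ for singular support. The following facts are standard; see \cite{HTT08} for (P1), and \cite[Chapters V, VIII, X]{KS90}, \cite[\S4.2]{BBD82} for the others.
\begin{itemize}
\item[(P1)] Let $p:Y\to M$ be a smooth map of smooth affine varieties. Then $\rH^i(\Omega^\bullet_{Y/M})$, with the Gauss--Manin connection, is the regular holonomic $\sD(M)$-module corresponding to $\pH^{i+\dim M}(Rp_*\C)$. Its characteristic variety lies in $\SSu(Rp_*\C)$. Over a dense open subset, $p$ is a topological fibre bundle and this module is a vector bundle with fibres $\rH^i(p^{-1}(x))$.
\item[(P2)] Given a Whitney stratification, the derived direct image of a local system on a stratum has singular support in the union of the conormal bundles of the strata. If $\bar p$ is proper, each covector in $\SSu(R\bar p_*\cF)$ pulls back into $\SSu(\cF)$ at some point of the fibre.
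\item[(P3)] The normalized vanishing cycle functor $\phi_f$ is perverse $t$-exact and commutes with proper direct images. The complex $\phi_f\cF$ is supported where $df\in\SSu(\cF)$. A perverse sheaf on a manifold is a shifted local system if $\phi_f$ kills it for every locally defined holomorphic function $f$ without critical points.
\item[(P4)] The derived direct image along a locally closed embedding preserves $\pD^{\geq a}$. Along a proper map with fibres of dimension at most $\delta$, it sends $\pD^{\geq a}$ to $\pD^{\geq a-\delta}$. On a manifold of dimension $d$, objects of $\pD^{\geq a}$ have no cohomology sheaves in degrees below $a-d$.
\end{itemize}

We also use the Harish-Chandra isomorphism for differential operators.

\begin{proposition}[\cite{Wal93,LS95,LS96}]\label{prop:LS}
Let $L$ be a connected reductive group with Lie algebra $\fl$, Cartan subalgebra $\mathfrak t$ and Weyl group $W_L$. Chevalley restriction extends to an algebra isomorphism
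\[
\big(\sD(\fl)/\sD(\fl)\,\mathrm{ad}(\fl)\big)^L\cong\sD(\mathfrak t)^{W_L}.
\]
\end{proposition}

\section{Poisson cohomology and the Gauss--Manin system}\label{sec:GM}

In this section we express $\HP^*(\X)$ through $\sD$-modules on $G$, and bound their singular support.

\subsection{The varieties $Y_x$}\label{sec:Y}
Let $K^\perp$ act on $G_\theta\times G^*$ by $k(l,b)=(lk^{-1},kb)$, and let $Y$ be the quotient. Multiplication gives a map $c=(c_+,c_-):Y\to D$. Define
\[
p=c_+c_-^{-1}:Y\longrightarrow G,\qquad Y_x=p^{-1}(x).
\]
Using the section $S$, we have
\begin{equation}\label{eq:p}
Y\cong G\times S,\qquad p(g,b)=g\,b_+b_-^{-1}\,\theta(g)^{-1}.
\end{equation}
Thus $Y$ is affine, and $p$ intertwines left multiplication by $G\cong G_\theta$ with twisted conjugation. The map $p$ is smooth because $G^*\to G$ is \'etale. Pullback by $p$ embeds $\cZ$ into $\C[Y]^G=\C[\X]$.

Set $\cM_i=\rH^i(\Omega^\bullet_{Y/G})$. The vector fields on $Y$ generated by $\g$ lift the corresponding vector fields on $G$. Hence the action of $\g$ on $\cM_i$ is given by the Gauss--Manin connection. In other words, $\cM_i$ is a strongly equivariant $\sD(G)$-module.

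The $2$-form $\langle l^{-1}dl\wedge db\,b^{-1}\rangle$ on $G_\theta\times G^*$ is $K^\perp$-invariant. It is horizontal since $\fk^\perp$ is orthogonal to both $\g_\theta$ and $\g^*$. So it descends to a $2$-form $\omega$ on $Y$.

\begin{proposition}\label{prop:dR}
The Poisson complex of $\X$ is isomorphic to $(\Omega^\bullet_{Y/G})^G$ as a differential graded algebra. Consequently $\cZ$ consists of Casimirs, and
\[
\HP^i(\X)\cong\cM_i^G
\]
as $\cZ$-modules. Up to nonzero constants, $v_j$ corresponds to $d\log k_j$ and $\pi$ corresponds to $\omega$.
\end{proposition}

\begin{proof}
A tangent vector $(ly,\beta b)$ to $G_\theta\times G^*$ is tangent to the fibre over $D/G_\Delta$ exactly when $y+\beta\in\Ad_b\g_\Delta$, that is, when $\beta=-y_b$. So the relative tangent bundle is trivialized by the diagonal action of $\g_\theta$. The relative de Rham complex of $G_\theta\times G^*$ is therefore the Chevalley--Eilenberg complex of $\g_\theta$ with coefficients in $\C[G_\theta\times G^*]$. Its $G_\theta$-invariant, $K^\perp$-basic elements form the complex of Proposition~\ref{prop:Lu}. Taking $G$-invariants is exact, so this proves the first two assertions.

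In the Poisson complex $v_j=\pm k_j^{-1}[\pi,k_j]$, which corresponds to $\pm d\log k_j$. The value of $\pi$ on two covectors is the pairing of one with the anchor of the other. Thus $\pi$ is a multiple of the cochain $(y,y')\mapsto\langle y_b,y'\rangle$. On the other hand $\langle y_b,y'\rangle+\langle y,y'_b\rangle=\langle y,y'\rangle=0$. So the value of $\omega$ on the corresponding vertical vectors is
\[
-\langle y,y'_b\rangle+\langle y',y_b\rangle=2\langle y_b,y'\rangle.\qedhere
\]
\end{proof}

\subsection{A compactification}\label{sec:comp}
Let $\cB$ be the variety of Borel subgroups. Write ${}^gB=gBg^{-1}$, and $\fn_B$ for the nilradical of $\mathrm{Lie}\,B$. Using $\kappa$ and right translation, we identify $T^*_B\cB=\fn_B$ and $T_x^*G=\g$.

Let $V\subset\cB\times\cB$ be the set of pairs contained in a common conjugate of $P$. It is a fibre bundle over $\cB$, in which the $G$-orbit $V^\circ\cong G/HN$ of $(B^+,B')$ is open and dense. Consider the open subset
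\[
Y'=\{(x,B_1,B_2)\in G\times V^\circ\mid B_1\text{ is opposite to }{}^x\theta(B_2)\}
\]
of $G\times V$. Since $\theta(B')=B^-$, the point $(x,B^+,B')$ lies in $Y'$ if and only if $x\in B^+B^-$. So $Y'\cong G\times^{HN}(B^+B^-)$. The map
\[
\varrho:Y=G\times^{AN}G^*\longrightarrow G\times^{AN}(B^+B^-)\longrightarrow Y'
\]
is a finite covering followed by a principal $H/A$-bundle. Hence the cohomology sheaves of $R\varrho_*\C$ are local systems, in nonnegative degrees.

Let $\iota:Y'\to G\times\cB\times\cB$ be the inclusion, and let $\bar p:G\times\cB\times\cB\to G$ be the projection. Then $p=\bar p\,\iota\varrho$. Put
\[
d=\dim G,\qquad\cG=R\iota_*R\varrho_*\C,\qquad\cK=Rp_*\C=R\bar p_*\cG.
\]
The complex $\cG$ is supported on $G\times V$, and by (P4)
\begin{equation}\label{eq:G}
\cG\in\pD^{\geq d+\dim V}.
\end{equation}

\begin{lemma}\label{lem:SS}
Suppose that the covector $(e,0,0)$ at $(x,B_1,B_2)$ belongs to $\SSu(\cG)$. Then $e\in\fn_{B_1}$ and $\Ad_x\theta(e)=e$. In particular,
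\begin{equation}\label{eq:SS}
\SSu(\cK)\subset\{(x,e)\mid e\text{ is nilpotent and }\Ad_x\theta(e)=e\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=\Ad_x\circ\theta$ and $B_3={}^x\theta(B_2)$. Consider
\[
\Psi:G\times\cB^2\to\cB^2\times\cB^2,\qquad(x,B_1,B_2)\mapsto\big((B_1,B_2),(B_1,B_3)\big).
\]
A conormal vector to the $G\times G$-orbit through the image point has the form $((a,-a),(b,-b))$, with $a\in\fn_{B_1}\cap\fn_{B_2}$ and $b\in\fn_{B_1}\cap\fn_{B_3}$. Its pullback under $\Psi$ is
\begin{equation}\label{eq:conormal}
(-b,\ a+b,\ -a-\sigma^{-1}b).
\end{equation}
This vanishes only if $a=b=0$, so $\Psi$ is transversal to all orbits. Their preimages therefore form a Whitney stratification, whose conormal vectors are the covectors \eqref{eq:conormal}. One of the strata is $Y'$.

By (P2), $(e,0,0)$ has the form \eqref{eq:conormal}. This forces $a=e=-b$ and $\sigma^{-1}e=e$. The inclusion \eqref{eq:SS} now follows from (P2).
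\end{proof}

\subsection{Freeness over the Casimirs}

\begin{theorem}\label{thm:free}
For every $i$, the $\cZ$-module $\HP^i(\X)$ is free of rank $\dim\rH^i(Y_x)$, where $x\in G$ is general.
\end{theorem}

\begin{proof}
Write $\cM=\cM_i$, so that $\HP^i(\X)=\cM^G$.

We first prove finite generation. Let $(x,e)$ be as in \eqref{eq:SS}, and let $x\theta=zu$ be the Jordan decomposition in $G\rtimes\langle\theta\rangle$, with $z$ semisimple. Both $z$ and $u$ fix $e$. So $e$ and $\log u$ are commuting nilpotent elements of the reductive Lie algebra $\g^z$, and they lie in the nilradical of one Borel subalgebra of $\g^z$. A cocharacter of $G^z$ contracts both to $0$. Thus the closure of the orbit of $(x,e)$ meets the zero section. It follows that every homogeneous element of $\C[T^*G]^G$ of positive degree in the fibres vanishes on the characteristic variety of $\cM$.

Choose a $G$-stable good filtration of $\cM$. The module $\mathrm{gr}(\cM^G)=(\mathrm{gr}\,\cM)^G$ is finitely generated over $\C[T^*G]^G$, and the invariants of positive degree act nilpotently on it. So it is finitely generated over $\cZ$, and hence so is $\cM^G$.

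We next prove projectivity, which can be checked \'etale locally on $\mathrm{Spec}\,\cZ$. Let $x$ have a closed twisted conjugacy class. Then $x\theta$ is semisimple. Its centralizer $L$ in $G$ is reductive, and is connected because $G$ is simply connected \cite[Theorem~8.1]{St68}. The normal space to the class is $\fl$ as an $L$-module.

Luna's theorem \cite{Lun73} gives a smooth affine $L$-stable slice $\Sigma\ni x$ with strongly \'etale maps $G\times^L\Sigma\to G$ and $\Sigma\to\fl$. Put $\cZ'=\C[\Sigma]^L$. The restriction $\cM|_\Sigma$ is a strongly $L$-equivariant $\sD(\Sigma)$-module, with invariants
\[
M:=(\cM|_\Sigma)^L=\cZ'\otimes_\cZ\cM^G.
\]
So $M$ is a module over $(\sD(\Sigma)/\sD(\Sigma)\fl)^L$. By \'etale base change of Proposition~\ref{prop:LS}, this algebra is $\sD(T)^{W_L}$, where $T=\mathfrak t\times_{\mathfrak t/W_L}\mathrm{Spec}\,\cZ'$.

Let $E=\sD(T)\otimes_{\sD(T)^{W_L}}M$. Passing to symbols shows that $\sD(T)$ is generated, as a right $\sD(T)^{W_L}$-module, by the operators of order at most some $n$. Thus $E$ is a quotient of $\sD_{\leq n}(T)\otimes_{\cZ'}M$, and is finitely generated over $\C[T]$. A $\sD$-module with this property is projective over $\C[T]$. Moreover $\C[T]$ is free over $\cZ'$ by Chevalley's theorem. Hence the direct summand $M=E^{W_L}$ is projective over $\cZ'$.

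Therefore $\cM^G$ is projective over the polynomial ring $\cZ$, and it is free by the Quillen--Suslin theorem. Finally, for general $x$ the class is closed and $L$ is a torus. It acts trivially on $\Sigma$, and hence on $\cM|_\Sigma$. So the rank of $\cM^G$ is the generic rank of $\cM$, which is $\dim\rH^i(Y_x)$ by (P1).
\end{proof}

\section{The stable range}\label{sec:stable}

\subsection{Vanishing cycles at infinity}
Recall the integer $m$ from \eqref{eq:m}.

\begin{proposition}\label{prop:const}
Let $i<m$. Then $R^ip_*\C$ is a constant sheaf, and $\cM_i$ is a direct sum of copies of the $\sD(G)$-module $\C[G]$.
\end{proposition}

\begin{proof}
Let $e\neq0$ be a nilpotent element fixed by some $\Ad_x\theta$. The smallest nonzero nilpotent orbit of a simple Lie algebra has dimension $2h^\vee-2$ \cite{Wan99}. In diagonal type, $\Ad_x\theta$ exchanges the summands, so both components of $e$ are nonzero. In either case $\dim\Ad(G)e\geq2m$.

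The Springer fibre $\{B\mid e\in\fn_B\}$ has codimension $\frac12\dim\Ad(G)e$ in $\cB$ \cite[\S3.3]{CG97}. Hence
\begin{equation}\label{eq:dim}
\dim\{(B_1,B_2)\in V\mid e\in\fn_{B_1}\}\leq\dim V-m.
\end{equation}

Let $f$ be a holomorphic function without critical points on an open subset of $G$. By (P3) and Lemma~\ref{lem:SS}, a point $(x,B_1,B_2)$ can lie in the support of $\phi_{f\bar p}\cG$ only if $e=df_x$ belongs to $\fn_{B_1}$ and is fixed by $\Ad_x\theta$. By \eqref{eq:dim}, the fibres of $\bar p$ on this support have dimension at most $\dim V-m$. Using \eqref{eq:G}, (P3) and (P4), we get
\[
\phi_f\cK=R\bar p_*\phi_{f\bar p}\cG\in\pD^{\geq d+m}.
\]
So $\phi_f(\pH^{d+i}\cK)=0$ for $i<m$. By (P3), $\pH^{d+i}\cK$ is a shifted local system. It is constant since $G$ is simply connected. The assertion about $\cM_i$ follows from (P1).

By (P4), the perverse truncation of $\cK$ in degrees $\geq d+m$ has no cohomology sheaves below degree $m$. So for $i<m$ the sheaf $R^ip_*\C$ is the constant sheaf $(\pH^{d+i}\cK)[-d]$.
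\end{proof}

\subsection{The homotopy fibre}
Let $F$ be the homotopy fibre of $p$ over a general point $x$. It contains $Y_x$.

\begin{proposition}\label{prop:hofib}
The restriction $\rH^i(F)\to\rH^i(Y_x)$ is bijective for $i<m$.
\end{proposition}

\begin{proof}
Factor $p$ as a homotopy equivalence $Y\to\widetilde Y$ followed by a fibration $\widetilde Y\to G$ with fibre $F$. Let $\widetilde\cK$ be the complex of sheaves on $G$ defined by singular cochains on $\widetilde Y$. Its cohomology sheaves are constant, with stalks $\rH^i(F)$. Restriction gives a morphism $\widetilde\cK\to\cK$, whose cone $\mathcal C$ is bounded below and has zero hypercohomology.

Write $a_i:\cH^i\widetilde\cK\to\cH^i\cK$ for the induced maps. For $i<m$ they are maps of constant sheaves, by Proposition~\ref{prop:const}. There are exact sequences
\[
0\to\mathrm{coker}\,a_i\to\cH^i\mathcal C\to\ker a_{i+1}\to0.
\]
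The lowest nonzero cohomology sheaf of $\mathcal C$ has no nonzero global sections. For $i\leq m-2$ the sheaf $\cH^i\mathcal C$ is a local system on $G$, hence constant. So it vanishes, by induction on $i$. Then $\cH^{m-1}\mathcal C$ has no nonzero global sections, and its constant subsheaf $\mathrm{coker}\,a_{m-1}$ vanishes too. Thus $a_i$ is bijective for $i<m$. Now take stalks at $x$.
\end{proof}

\begin{lemma}\label{lem:loop}
There is a homotopy equivalence $F\simeq\X\times\LG$, compatible with the maps to $\X$. Moreover
\[
\rH^*(\LG)=\Lambda[\xi_1,\dots,\xi_\ell]\otimes\C[y_1,\dots,y_\ell],
\]
where $\deg\xi_j=2d_j-1$ and $\deg y_j=2d_j-2$.
\end{lemma}

\begin{proof}
The cell $B^+B^-$ deformation retracts to $H$. The inclusion $H\to G$ is a pointwise product of cocharacters, each of which is null-homotopic. So the map $S\to G$, $b\mapsto b_+b_-^{-1}$, is null-homotopic. By \eqref{eq:p}, $p$ is homotopic to $(g,b)\mapsto g\theta(g)^{-1}$.

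A point in the homotopy fibre of $g\mapsto g\theta(g)^{-1}$ consists of $g$ and a path $\delta$ from $g\theta(g)^{-1}$ to $1$. This is the same as the path $\delta\,\theta(g)$ from $g$ to $\theta(g)$. The first assertion follows.

Write $\rH^*(G)=\Lambda(\mathsf P)$, where $\mathsf P$ is the space of primitive classes. It has a basis of $\theta$-eigenvectors corresponding to the generators of $\C[\g]^G$, a generator of degree $n$ giving a class of degree $2n-1$. The map $g\mapsto g\theta(g)^{-1}$ acts on $\mathsf P$ by $1-\theta^*$. Its homotopy fibre therefore has the Sullivan model \cite[\S15]{FHT01} freely generated by $\mathsf P$ and a copy $\overline{\mathsf P}$ in degree one lower, with
\[
d\xi=0,\qquad d\bar\xi=\xi-\theta^*\xi.
\]
The generators with $\theta^*\xi=-\xi$ span a contractible tensor factor. On the remaining generators the differential is zero.
\end{proof}

\begin{theorem}\label{thm:stable}
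For $i<m$ there are isomorphisms of $\cZ$-modules
\[
\HP^i(\X)\cong\cZ\otimes\rH^i(\X\times\LG),
\]
compatible with all products of total degree less than $m$. In particular $\HP^0(\X)=\cZ$.
\end{theorem}

\begin{proof}
Let $\cM_i^\nabla$ be the space of flat sections. Proposition~\ref{prop:const} gives $\cM_i=\C[G]\otimes\cM_i^\nabla$. The group $G$ acts trivially on $\cM_i^\nabla$, because $\g$ acts through the connection. By Proposition~\ref{prop:dR},
\begin{equation}\label{eq:flat}
\HP^i(\X)=\cZ\otimes\cM_i^\nabla\qquad(i<m).
\end{equation}
Products of flat sections are flat. Restriction to a general fibre identifies $\cM_i^\nabla$ with $\rH^i(Y_x)$, and turns the wedge product into the cup product. It remains to apply Proposition~\ref{prop:hofib} and Lemma~\ref{lem:loop}. The last assertion holds because $m\geq1$.
\end{proof}

\section{Deformations and quantizations}\label{sec:rigid}

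\emph{In this section we assume that $m\geq3$.} Equivalently, $\g$ is not one of $\mathfrak{sl}_2$, $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, $\mathfrak{sl}_3$, $\mathfrak{sp}_4$.

\subsection{Generators in low degrees}

\begin{proposition}\label{prop:low}
The classes of $v_1,\dots,v_r$ form a $\cZ$-basis of $\HP^1(\X)$. The classes of $\pi$ and $v_j\wedge v_k$ $(j<k)$ form a $\cZ$-basis of $\HP^2(\X)$.
\end{proposition}

\begin{proof}
Since the pair is irreducible, exactly one $d_j$ equals $2$. So $\rH^1(F)=\rH^1(\X)$, and $\rH^2(\X)$ has codimension one in $\rH^2(F)$. The forms $d\log k_j$ are closed on $Y$. Hence they and their products give flat sections, which form bases of $\rH^1(\X)$ and $\rH^2(\X)$. By \eqref{eq:flat} and Proposition~\ref{prop:dR}, it remains to show that the class of $\omega$ is flat and does not lie in $\rH^2(\X)$.

We use a computation familiar from the theory of group-valued moment maps \cite{AMM98}. Normalize the bi-invariant Cartan $3$-form $\eta_D$ of $(D,\langle\,,\rangle)$ so that, for maps $a,b$ to $D$,
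\[
(ab)^*\eta_D=a^*\eta_D+b^*\eta_D+d\langle a^{-1}da\wedge db\,b^{-1}\rangle.
\]
It vanishes on $G_\theta$, $G^*$ and $G_\Delta$. Its restriction $\eta$ to $G\times1$ has nonzero class in $\rH^3(G)$. Apply the formula to the two factorizations $c=lb=(p,1)(c_-,c_-)$. We obtain
\[
d\omega'=p^*\eta,\qquad\text{where}\quad\omega'=\omega-\kappa(p^{-1}dp\wedge dc_-c_-^{-1}).
\]
The forms $\omega$ and $\omega'$ agree on the fibres of $p$. The contraction of $p^*\eta$ with any vector field vanishes on the fibres. So by Cartan's formula the class of $\omega$ is flat.

In the Leray spectral sequence of $p$ we have $E_2^{a,b}=\rH^a(G)\otimes\rH^b(F)$ for $b\leq2$. Since $\rH^1(G)=\rH^2(G)=0$, there is a transgression $\rH^2(F)\to\rH^3(G)$. It kills $\rH^2(\X)$, whose classes extend to $Y$. The equation $d\omega'=p^*\eta$ says that it sends $[\omega]$ to $\pm[\eta]\neq0$.
\end{proof}

\subsection{Poisson deformations}
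A \emph{formal deformation} of $\pi$ is a Poisson bivector $\Pi\in\Gamma(\X,\Lambda^2T\X)[[t]]$ with $\Pi\equiv\pi\bmod t$. An \emph{equivalence} is a $\C[[t]]$-algebra automorphism of $\C[\X][[t]]$ which is the identity modulo $t$.

All Schouten brackets among $\pi$, the $v_j$ and the Casimirs vanish. Hence the bivector $\pi_f$ of \eqref{eq:pif} is Poisson for every tuple $f$ with entries in $\cZ[[t]]$.

\begin{theorem}\label{thm:def}
Every formal deformation of $\pi$ is equivalent to $\pi_f$ for a unique tuple with $f_0\in1+t\cZ[[t]]$ and $f_{jk}\in t\cZ[[t]]$.
\end{theorem}

\begin{proof}
Suppose that $\Pi\equiv\pi_f+t^n\beta\bmod t^{n+1}$, with $n\geq1$. The Jacobi identity gives $[\pi,\beta]=0$. By Proposition~\ref{prop:low}, $\beta=\pi_g+[\pi,w]$ for a tuple $g$ of Casimirs and a vector field $w$. Replace $f$ by $f+t^ng$, and transform $\Pi$ by $\exp(\pm t^nw)$. Then $\Pi\equiv\pi_f\bmod t^{n+1}$. This process converges $t$-adically, which proves existence.

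For uniqueness, let $\Phi$ be an equivalence from $\pi_f$ to $\pi_{f'}$, with $\Phi\equiv\exp(t^nw)\bmod t^{n+1}$. Then $\pi_{f'-f}\equiv\pm t^n[\pi,w]\bmod t^{n+1}$. By Proposition~\ref{prop:low}, $f'\equiv f\bmod t^{n+1}$ and $[\pi,w]=0$. By the same proposition, $w=[\pi,a]+\sum z_jv_j$ with $a\in\C[\X]$ and $z_j\in\cZ$. The vector field $\tilde w=[\pi_f,a]+\sum z_jv_j$ preserves $\pi_f$. So $\Phi\circ\exp(-t^n\tilde w)$ is again an equivalence from $\pi_f$ to $\pi_{f'}$, and it is the identity modulo $t^{n+1}$. By induction, $f=f'$.
\end{proof}

\subsection{Uniqueness of the quantization}
A \emph{formal quantization} of $\X$ is a topologically free $\C[[\hbar]]$-algebra $Q$ with an identification $Q/\hbar Q=\C[\X]$, such that $\hbar^{-1}[\,,\,]$ reduces to $\{\,,\}$. Let $\widehat\cZ$ be the center of $\hU$.

\begin{lemma}\label{lem:center}
Reduction modulo $s$ maps $\widehat\cZ$ onto $\cZ$.
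\end{lemma}

\begin{proof}
Central elements reduce to Casimirs. For the converse we use Kontsevich's formality theorem \cite{Kon03}. Since $\X$ is an affine open subset of an affine space, the polydifferential operators of \emph{loc.\ cit.} define an $L_\infty$-morphism from the polyvector fields on $\X$ to the Hochschild complex of $\C[\X]$. It is a quasi-isomorphism by the Hochschild--Kostant--Rosenberg theorem.

Hence $\hU$ is isomorphic to the star product of $s\Pi$, suitably normalized, for some formal deformation $\Pi$ of $\pi$ in the variable $s$. By Theorem~\ref{thm:def} we may take $\Pi=\pi_f$. Every $z\in\cZ$ is a Casimir of $\pi_f$. The tangent map of the formality morphism at $s\Pi$ is a map of complexes \cite[\S8.1]{Kon03}. It sends $z$ to a central element congruent to $z$ modulo $s$.
\end{proof}

The automorphism $\Ad(K_{\mu_j})$ of $\hU$ is the identity modulo $s$. So the operators $\partial_j=s^{-1}\log\Ad(K_{\mu_j})$ are commuting derivations. They reduce to $v_j$ and annihilate $\widehat\cZ$. The \emph{Cartan twist} of $\hU$ is the algebra $\mathcal U=\hU[[s_{jk}\mid j<k]]$ with the product
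\[
a\star b=\mathrm{mult}\circ\exp\Big(\sum_{j<k}s_{jk}\,\partial_j\otimes\partial_k\Big)(a\otimes b).
\]
It contains $\widehat\cZ$ as a central subalgebra. For $f_0\in1+\hbar\widehat\cZ[[\hbar]]$ and $f_{jk}\in\hbar\widehat\cZ[[\hbar]]$, define
\[
\Ui_f=\mathcal U[[\hbar]]\big/\big(s-\hbar f_0,\ s_{jk}-\hbar f_{jk}\big).
\]

Fix a linear lift of $\C[\X]$ to $\hU$. For the $(\hbar,s,s_{jk})$-adic filtration, the associated graded algebra of $\mathcal U[[\hbar]]$ is $\C[\X][\hbar,s,s_{jk}]$. The central elements
\begin{equation}\label{eq:coords}
\hbar,\qquad s-\hbar f_0,\qquad s_{jk}-\hbar f_{jk}
\end{equation}
have symbols $\hbar$, $s-\hbar$, $s_{jk}$. So each element of $\mathcal U[[\hbar]]$ is uniquely a power series in them, with coefficients in the lift of $\C[\X]$. This identifies $\Ui_f$ with $\C[\X][[\hbar]]$ as a $\C[[\hbar]]$-module, and shows that $\Ui_f$ is a formal quantization of $\X$.

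\begin{theorem}\label{thm:quant}
Every formal quantization of $\X$ is isomorphic to some $\Ui_f$, by an isomorphism which is the identity modulo $\hbar$.
\end{theorem}

\begin{proof}
We first determine how $\Ui_f$ varies with $f$. Let $C_1$ be the coefficient of $s$ in the product of $\hU$, so that $C_1(a,b)-C_1(b,a)=\{a,b\}$. For $a,b\in\C[\X]$, expand $a\star b$ in the elements \eqref{eq:coords}. The coefficient of $s-\hbar f_0$ is $C_1(a,b)$, and that of $s_{jk}-\hbar f_{jk}$ is $v_j(a)v_k(b)$.

Let $g$ be a tuple of Casimirs, and lift it to a tuple $\hat g$ in $\widehat\cZ$ by Lemma~\ref{lem:center}. For $n\geq1$, replacing $f$ by $f+\hbar^n\hat g$ changes the product on $\C[\X][[\hbar]]$ by
\begin{equation}\label{eq:var}
\hbar^{n+1}\Big(g_0C_1+\sum_{j<k}g_{jk}\,v_j\otimes v_k\Big)\mod\hbar^{n+2}.
\end{equation}
The skew-symmetrization of the expression in parentheses is $\pi_g$.

Now regard a formal quantization $Q$ as a product on $\C[\X][[\hbar]]$. By the Hochschild--Kostant--Rosenberg theorem, a symmetric Hochschild $2$-cocycle on $\C[\X]$ is a coboundary. So we may assume that $Q$ and $\Ui_f$ agree modulo $\hbar^2$, for $f_0=1$ and $f_{jk}=0$.

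Suppose that they agree modulo $\hbar^{n+1}$, where $n\geq1$. Their difference in order $n+1$ is a Hochschild $2$-cocycle, whose skew-symmetrization $\beta$ is a bivector. Comparing the Jacobi identities of the two commutators in order $n+2$ gives $[\pi,\beta]=0$. By Proposition~\ref{prop:low}, $\beta=\pi_g+[\pi,w]$.

The map $\exp(\pm\hbar^nw)$ preserves the commutative product. Transporting $Q$ by it therefore changes nothing modulo $\hbar^{n+1}$, and for the appropriate sign it removes $[\pi,w]$ from $\beta$. By \eqref{eq:var}, replacing $f$ by $f+\hbar^n\hat g$ removes $\pi_g$. The remaining cocycle is symmetric. It is removed by a linear map of the form $1+\hbar^{n+1}R$. Now the products agree modulo $\hbar^{n+2}$. Both the tuples $f$ and the composite transformations converge $\hbar$-adically, which proves the theorem.
\end{proof}

\begin{remark}\label{rmk:ad}
The papers \cite{So24,SZ25} use the adjoint group. Their space is the quotient of $\X$ by the finite central subgroup $\Gamma=\{(z,z^{-1})\mid z\in Z(G)\}$ of $G^*$. The quotient map is \'etale, so the Poisson cohomology of the quotient is $\HP^*(\X)^\Gamma$. Since $\pi$ and the $v_j$ are $\Gamma$-invariant, Proposition~\ref{prop:low} holds with $\cZ^\Gamma$ in place of $\cZ$. The same then applies to Theorems~\ref{thm:def} and \ref{thm:quant}. In split type the two spaces coincide.
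\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Type AI}\label{sec:AI}
Let $G=\mathrm{SL}_n$ and $\theta(g)={}^tg^{-1}$. Then $\X\cong U^-$ is the space of Stokes matrices, and
\[
Y_x=\{g\in\mathrm{SL}_n\mid g^{-1}x\,{}^tg^{-1}\in U^-\}.
\]
Here $r=0$, $m=n-1$, and the $d_j$ are the even integers between $2$ and $n$. For $i\leq n-2$, the rank of $\HP^i(\X)$ is thus independent of $n$. It is the coefficient of $t^i$ in
\[
\prod_{j\geq1}\frac{1+t^{4j-1}}{1-t^{4j-2}}=1+t^2+t^3+t^4+t^5+2t^6+2t^7+2t^8+3t^9+\cdots.
\]

For even $n$, Proposition~\ref{prop:hofib} fails in degree $m$. Indeed, the first row of $g^{-1}$ maps $Y_x$ to an affine quadric, which is homotopy equivalent to the sphere $S^{n-1}$. For general $x$ near $1$, the compact subset $\mathrm{SO}(n)\subset Y_1$ deforms into $Y_x$, since $p$ is a submersion. The generator of $\rH^{n-1}(S^{n-1})$ pulls back to a nonzero class on $\mathrm{SO}(n)$, and conjugation by $\mathrm{diag}(1,\dots,1,-1)$ negates it.

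This conjugation acts trivially on the cohomology of $G$ and of the based loop group $\Omega G$. Having finite order, it acts trivially on $\rH^*(\LG)=\rH^*(F)$. So the class we constructed in $\rH^{n-1}(Y_x)$ does not come from $F$.

\subsection{Type AI$_2$}
For $n=3$, the bracket computed in \cite[\S5.1]{SZ25} is the Jacobian bracket of
\[
C=b_1^2+b_{12}^2+b_2^2+b_1b_{12}b_2.
\]
The function $C$ has four nondegenerate critical points on the level $C=4$. They are zeros of $\pi$, and of every $f_0\pi$, and no Casimir of $f_0\pi$ separates them.

The Jacobian bracket of $C+tb_1$ is a formal deformation of $\pi$, belonging to the Askey--Wilson family. Its Casimir $C+tb_1$ takes the values $4\pm2t+O(t^2)$ at the corresponding four zeros, with both signs occurring. So this deformation is not equivalent to any $f_0\pi$, and $\mathfrak{sl}_3$ must be excluded from Theorem~\ref{thm:3}.

\subsection{Diagonal type}
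Here $\X$ is the dual Poisson-Lie group $G_1^*$ of the simply connected group $G_1$ of $\g_1$. The algebra $\cZ$ consists of the class functions on $G_1$, and $\LG$ is the free loop group $\mathcal LG_1$. If $H_1$ is a maximal torus of $G_1$, then
\[
\HP^i(G_1^*)\cong\C[G_1]^{G_1}\otimes\rH^i(H_1\times\mathcal LG_1)\qquad\text{for }i<2h^\vee(\g_1)-2.
\]

\subsection{Split type $E_8$}
Here $\X$ is an affine space of dimension $120$, and $m=29$. Up to degree $28$, the ring $\HP^*(\X)$ is the free graded commutative $\cZ$-algebra on generators of degrees $2,3,14,15,22,23,26,27$.

\end{document}
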